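# The Ballistic Island of the Soft Lorentz Gas in the Hard-Wall Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite-horizon Lorentz gas with Fermi-potential scatterers is ballistic for every sufficiently small softness $\sigma$, and we find the asymptotic size of the island responsible. In a corridor of period $l$, the island extends to the angle $(2\pi^2+o(1))\sigma/[l\ln(1/\sigma)]$ from the axis. The corridor islands together occupy a fraction $(4\pi+o(1))W\sigma/[A\ln(1/\sigma)]$ of phase space, where $W$ is the total corridor width and $A$ is the free area of a cell. The result holds for every planar lattice with an open corridor. It gives a lower bound on the mean squared displacement that is uniform in time, and it excludes normal diffusion near the hard-wall limit. For the square lattice we also locate the stability edge of the axial orbit.

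## I. Introduction

Transport in a periodic potential can be controlled by a very small part of phase space. A regular island that travels through the lattice makes the mean squared displacement (MSD) grow as $t^2$, however chaotic the other trajectories are. The periodic Lorentz gas is a natural setting for this question. With hard disks and an infinite horizon, the trajectories that follow a corridor forever have measure zero, and the displacement obeys a Gaussian limit law on the scale $\sqrt{t\ln t}$ [2].

The soft Lorentz gas replaces the disks by Fermi profiles of width $\sigma$ [3]. For the square lattice, Toivonen *et al.* [1] found numerically that quasiballistic Kolmogorov-Arnold-Moser (KAM) islands occur in tongues of the parameter plane, separated by windows of normal diffusion. At $\sigma=0.05$ the anomalous regime persisted once the gap exceeded about $0.55$. Later work on related models is also numerical [4]. On the rigorous side, smoothing a dispersing billiard can create islands near singular periodic orbits [5], and Rom-Kedar and Turaev estimated the size of those islands by powers of the steepness parameter [6]. To our knowledge, the size of the corridor island has not been determined, nor has it been shown to persist for all small $\sigma$.

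Here we prove both. Grazing motion reduces to a kick map with an exponential wall. One reflection at scaled slope $P$ changes the slope by $e^{-(2\pi^2+o(1))/P}$, and the flight across the corridor amplifies this change by roughly $1/\sigma$. The island ends where the product reaches one. We establish this threshold from both sides.

Several ideas come from earlier work. Replacing a row by its averaged potential is Lindhard's approximation in ion channeling [7]. Balancing an exponentially small kick against a large shear is Chirikov's estimate for stochastic layers [8]. Upper bounds from complex strips are standard [9]. Our lower bound leads to Lazutkin's semistandard map [10], and it uses a positivity argument of the kind given by Suris [11] and an argument of Ushiki [12]. We prove the versions we need.

Section II states the results. Section III treats reflection from one row, Sec. IV treats the lattice, and Sec. V is a summary. The Appendix contains the lower bound on the kick.

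## II. Model and main results

Let $\mathcal L$ be a planar lattice whose points are more than $2$ apart. A particle of unit mass and energy $E=1/2<V_0$ moves in the potential

$$V(\mathbf r)=\sum_{\mathbf a\in\mathcal L}\frac{V_0}{1+\exp[(|\mathbf r-\mathbf a|-1)/\sigma]}.\tag{1}$$

Reference [1] has $V_0=1$ and a square lattice of side $2+w$. As there, the initial position is uniform in the allowed part of a cell and the initial direction is uniform. This is the Liouville measure. Its mass before normalization is $2\pi(A+o(1))$, where $A$ is the cell area minus $\pi$.

A *corridor* is a strip of positive width between the unit disks of two consecutive lattice rows. We place the rows at $(nl,0)$ and $((n+\nu)l,\,2+w)$, $n\in\mathbb Z$, so the corridor is $1\le y\le1+w$. There are finitely many corridor directions, and we assume there is at least one. Let $W$ be the sum of their widths. Define

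$$L=\ln\frac1\sigma,\qquad \Lambda=\tfrac32L+\ln\big(V_0l\sqrt{2\pi}\big),$$

$$u=\Lambda-\frac{y-1}{\sigma},\qquad u^*=\Lambda-\frac{1+w-y}{\sigma},\qquad N^2=\Big(\frac{l\,v_y}{\sigma}\Big)^2+2e^{u}+2e^{u^*}.\tag{2}$$

Thus $N^2/2$ is the scaled transverse energy in the averaged potential of the two rows. Where $N\le1$, the particle is inside the corridor, $V=O(\sigma^{3/2})$, and $|v_x|=1-O(\sigma^{3/2})$.

We use the section $\Sigma=\{x=0,\ v_x\ge0,\ 1\le y\le1+w\}$ with coordinates $(y,v_y)$. A point is *channeled* if its trajectory stays in the corridor for all positive and negative times. The channeled points form a compact subset of $\Sigma$. The *island* $\mathcal I$ is the connected component of this set that contains the center $(1+w/2,0)$. No cutoff on the angle enters this definition.

**Theorem 1.** *For every small $\delta>0$ there is $\sigma_0>0$ such that, for $0<\sigma<\sigma_0$,*

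$$\Big\{N\le\frac{2\pi^2-\delta}{L}\Big\}\subset\mathcal I\subset\Big\{N\le\frac{2\pi^2+\delta}{L}\Big\}.\tag{3}$$

*Trajectories through $\mathcal I$ have $v_x=1-O(\sigma^{3/2})$ at all times. The islands of all corridors, in both directions of travel, have total probability*

$$\rho_{\rm isl}=(1+o(1))\,\frac{4\pi W}{A}\,\frac{\sigma}{\ln(1/\sigma)}.\tag{4}$$

For the square lattice with $w\le2\sqrt2-2$, the prefactor in Eq. (4) is $8\pi w/[(2+w)^2-\pi]$.

**Theorem 2.** *For every $\delta>0$ there are $C,\sigma_0>0$ such that, for $0<\sigma<\sigma_0$ and all $t\ge C/\sigma$,*

$$\big\langle|\mathbf r(t)-\mathbf r(0)|^2\big\rangle\ge(1-\delta)\,\frac{4\pi W}{A}\,\frac{\sigma t^2}{\ln\min(\sigma t,1/\sigma)}.\tag{5}$$

Below, $\sigma$ is small, and $c,C$ are positive constants independent of $\sigma$ and of the slope $P$. They may depend on fixed parameters such as $\delta$. The estimates for a corridor are uniform for $l>2$ and $w>0$ in compact ranges.

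## III. Reflection from a single row

### A. Reduction to a kick map

Written as a graph $y(x)$, a trajectory satisfies

$$y_{xx}=\frac{(1+y_x^2)(y_xV_x-V_y)}{1-2V}.\tag{6}$$

We regard $u$ as a function of $X=x/l$ and write dots for $d/dX$. In this section only the lower row is present.

**Lemma 1.** *Let $u,p\in\mathbb C$ satisfy $\operatorname{Re}u\le2\ln L$, $|\operatorname{Im}u|\le10+|\operatorname{Re}u|/10$ and $|p|\le5L$. The solution tangent to the line $u+pX$ at $X=-1/2$ is tangent at $X=1/2$ to the line $u_1+p_1(X-1)$, where*

$$p_1=p-e^u+R,\qquad u_1=u+p_1+\tilde R.\tag{7}$$

*The remainders are holomorphic, and $|R|+|\tilde R|\le\sigma^{1/3}e^{\operatorname{Re}u/2}$.*

*Proof.* First let $\operatorname{Re}u\ge-20L$. Consider paths with $\dot u=O(L^2)$ and $u(X)=u+O(L^2(|X|+\sqrt\sigma))$, so that $y=1+O(\sigma L^2)$. For $|X|\le\sqrt\sigma L$,

$$\frac{\sqrt{x^2+y^2}-1}{\sigma}=\Lambda-u+\frac{l^2X^2}{2\sigma}+O(\sqrt\sigma L^3).$$

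By the choice of $\Lambda$, Eq. (6) becomes

$$\ddot u=-e^u\gamma(X)\,[1+O(\sqrt\sigma L^3)],$$

where $\gamma$ is the normalized Gaussian of variance $\sigma/l^2$. For larger $|X|$, and for the other scatterers, the real part of the exponent exceeds $\Lambda-\operatorname{Re}u+cL^2$, and the total force is $O(|e^u|e^{-cL^2})$. Integration reproduces the assumed bounds on the path and gives $R,\tilde R=O(\sqrt\sigma L^3|e^u|)$.

If $\operatorname{Re}u<-20L$, then $\operatorname{Re}u(X)\le\operatorname{Re}u+3L$ and $\operatorname{Re}\sqrt{x^2+y^2}\ge\max(\operatorname{Re}y,c|x|)$. The force is then $O(\sigma^{-5}|u|e^{\operatorname{Re}u})$. It and the term $e^u$ are both below the stated bound. ∎

### B. Scattering map

We assign incoming data $(\tau,P)$ and outgoing data $(\tau',P')$ to an orbit of Eq. (7) by

$$u_n=\begin{cases}\ln(2P^2)+P(n+\tau)+o(1),&n\to-\infty,\\ \ln(2P'^2)-P'(n+\tau')+o(1),&n\to+\infty.\end{cases}\tag{8}$$

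The scattering map $S_\sigma(\tau,P)=(\tau',P')$ commutes with unit shifts of $\tau$. We write $S_0$ for the case $R=\tilde R=0$. In that case every real orbit has both sets of data. Indeed, $p_n$ decreases strictly, and it cannot stay nonnegative because the kicks would then be bounded below. The same argument applies backwards.

The averaged equation $\ddot U=-e^U$ has the solutions

$$U^0(X)=\ln\frac{P^2}{2\cosh^2(PX/2)}.\tag{9}$$

The sequence $U^0(n+\tau)$ has $(\tau',P')=(\tau,P)$. The singularities of $U^0$ nearest to the real axis are at $X=\pm i\pi/P$.

**Lemma 2.** *(i) Given $\eta\in(0,1)$, there are $\kappa,P_*>0$ with the following property. For $1/L\le P_0\le P_*$, the maps $S_\sigma$ and $S_0$ are holomorphic on*

$$|P-P_0|\le\kappa P_0,\qquad|\operatorname{Im}\tau|\le(\pi-\eta)/P_0,$$

*and there $P'-P=O(P_0^3)$, $\tau'-\tau=O(P_0)$ and $S_\sigma-S_0=O(\sigma^{1/4})$. For $S_0$ no lower bound on $P_0$ is needed.*

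*(ii) For $P$ in a compact subset of $(0,\infty)$, both maps are holomorphic in a fixed neighborhood of the real data, and $S_\sigma-S_0=O(\sigma^{1/4})$ there.*

*Proof.* Let $a_n$ be a reference sequence with $|e^{a_n}|\le CP_0^2e^{-cP_0|n|}$ and defect $f_n=a_{n+1}-2a_n+a_{n-1}+e^{a_n}$. An orbit $u_n=a_n+\xi_n$ with the same incoming data solves

$$\xi_n=\sum_{m<n}\Big\{(n-m)\big[e^{a_m}(1-e^{\xi_m})-f_m+R_m\big]+\tilde R_m\Big\}.\tag{10}$$

For very negative $n$, contraction gives a unique solution, holomorphic in the data. The recurrence continues it to all $n$.

Put $\langle n\rangle=1+P_0|n|$. Then $n-m\le\langle n\rangle\langle m\rangle/P_0$ and $P_0^{-1}\sum\langle m\rangle^2|e^{a_m}|=O(1)$. Gronwall's inequality for $|\xi_n|/\langle n\rangle$ gives

$$|\xi_n|\le C\varepsilon\langle n\rangle,\qquad\varepsilon=P_0^{-1}\Big(\sigma^{1/3}+\sum_m\langle m\rangle|f_m|\Big),$$

provided $\varepsilon$ is small. The factors $e^{|\xi_m|}$ are absorbed by the decay of $e^{a_m}$. The same sums show that the slopes differ from the reference slopes by $O(\varepsilon P_0)$, and that $\xi_n=\alpha+\beta n+o(1)$ as $n\to+\infty$, with $\alpha=O(\varepsilon)$ and $\beta=O(\varepsilon P_0)$. Hence $P'$ and $\tau'$ differ from their reference values by $O(\varepsilon P_0)$ and $O(\varepsilon/P_0)$.

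For (i), take $a_n=U^0(n+\tau)$ with $0\le\operatorname{Re}\tau\le1$. For small $\kappa$ and $P_*$, the points $P(n+\tau)$ stay at least $\eta/2$ from the odd multiples of $i\pi$, and the orbit stays in the domain of Lemma 1. The defect is $O(P_0^4e^{-cP_0|n|})$, so $\varepsilon=O(P_0^2)$. Taking instead the exact orbit with $R=\tilde R=0$ as reference gives $f_n=0$ and the bound on $S_\sigma-S_0$.

For (ii), use a real orbit with $R=\tilde R=0$ as reference. A small complex change of the incoming data adds only a small linear term to Eq. (10). ∎

Apply the Poincaré integral invariant $\oint v_x\,dx$ on a distant line $y=\text{const}$. It gives, at fixed $P$,

$$\int_0^1h(P')\,\partial_\tau\tau'\,d\tau=h(P),\qquad h(P)=\frac{l^2}{\sigma^2}\Big[1-\Big(1+\frac{\sigma^2P^2}{l^2}\Big)^{-1/2}\Big].\tag{11}$$

Letting $\sigma\to0$ gives the same identity for $S_0$, with $h=P^2/2$. It extends to complex $P$ by analyticity.

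### C. Change of slope

Write $g=P'-P$ and $G(P)=\max_{\tau\in\mathbb R}g(\tau,P)$, and let $g_0$ be the function $g$ of $S_0$.

**Proposition 1.** *For every small $\delta>0$ there are $\kappa,P_*>0$ such that, for $1/L\le P_0\le P_*$:*

*(a) $|g|\le e^{-(2\pi^2-\delta)/P_0}$ for $|\operatorname{Im}\tau|\le1$ and $|P-P_0|\le\kappa P_0$;*

*(b) $G(P_0)\ge e^{-(2\pi^2+\delta)/P_0}$.*

*Moreover, (c) $G\ge c>0$ on any compact subset of $(0,\infty)$ when $\sigma$ is small. In all these ranges $\min_\tau g\le0$ for real $P$.*

*Proof.* By Lemma 2, the Fourier coefficients of $g$ in $\tau$ satisfy $\hat g_k=O(e^{-2\pi|k|(\pi-\eta)/P_0})$ for $k\ne0$. Equation (11) has the form $\int g\,[1+O(P_0)]\,d\tau=0$, so

$$|\hat g_0|\le CP_0\sup_{\tau\in\mathbb R}|g-\hat g_0|.$$

Choosing $2\pi\eta<\delta$ proves (a).

The Appendix shows that $\sup_\tau|g_0|\ge e^{-(2\pi^2+\delta/2)/P_0}$ for small $P_0$. By the two bounds just obtained, the first harmonic of $g_0$ is at least one third of this. The first harmonics of $g$ and $g_0$ differ by $O(\sigma^{1/4}e^{-2\pi(\pi-\eta)/P_0})$. Since $\sigma^{1/4}\le e^{-1/(4P_0)}$, this difference is negligible when $2\pi\eta+\delta<1/4$. The mean and the higher harmonics of $g$ are also negligible, which proves (b).

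The image of a circle $P=\text{const}$ is an embedded curve around the cylinder. By Eq. (11), it lies weakly on one side of the circle only if it coincides with it. This gives $\min g\le0$. The Appendix shows that $g_0(\cdot,P)\not\equiv0$ for every $P>0$, so $\max_\tau g_0>0$. Continuity and Lemma 2(ii) give (c). ∎

## IV. Results for the lattice

### A. Phase space structure and KAM island

**Return map.** Suppose a trajectory crosses the midline $y=1+w/2$ downwards at $X=\phi$, with $\dot u=P$. Its tangent line has the incoming form (8) with

$$\tau=-\phi-\omega(P),\qquad\omega(P)=\frac{w/(2\sigma)-\Lambda+\ln(2P^2)}{P}.$$

For $1/L\le P\le5L$ we have $|\omega'(P)|\asymp1/(\sigma P^2)$. The next crossing occurs at $X=-\tau'+\omega(P')$. Measuring the new phase from the opposite row gives the maps

$$T_\pm(\tau,P)=\big(\tau'-2\omega(P')\pm\nu,\ P'\big)+O(e^{-c/\sigma}),\tag{12}$$

which act alternately. They are valid for $1/L\le P\le K$, with any fixed $K$.

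To see the error bound, note that the other rows exert forces $O(e^{-c/\sigma})$ in the lower half of the corridor, as does the lower row beyond the midline. The flight lasts $O(L/\sigma)$ periods, and Eq. (10) amplifies these errors by at most a power of $1/\sigma$. This remains true for complex data within $\sigma^3$ of real data, so the bound also holds for derivatives of any fixed order. The true return maps preserve $\oint v_x\,dx$. Hence every curve around the cylinder meets its image under $T_-T_+$.

**Lemma 3.** *Suppose that $v_x>0$ and $N=P_0\in[1/L,P_*]$ at some instant, with $P_*$ small. Then the trajectory has a preceding and a following midline crossing, and $N=P_0+O(P_0^2)$ between them.*

*Proof.* By the force estimate in Lemma 1, $N$ changes by $O(P_0^2)$ during one period. We may therefore start from a point $(u,p)$ of the recurrence, say in the lower half of the corridor. Take as reference the solution (9) through this point, and start the sum (10) at the corresponding index $m_0$. The only new term is $(n-m_0)\,O(e^{a_{m_0}})=O(P_0\langle n\rangle)$. The proof of Lemma 2 then applies with $\varepsilon=O(P_0)$ up to the next crossing. Time reversal gives the preceding crossing. ∎

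**Inner bound in Eq. (3).** Set $P_0=(2\pi^2-\delta/2)/L$ and use the coordinate $J=-2\omega(P)$. A unit complex neighborhood of $J(P_0)$ corresponds to $|P-P_0|=O(\sigma)$. There, Proposition 1(a) with $\delta/4$ gives $g=O(\sigma^{1+c})$. Consequently

$$J'-J=O(\sigma^cL^2),\qquad\tau'-\tau=O(1/L).$$

After an integer shift of $J$, the map $T_-T_+$ therefore converges in every $C^k$ norm to $(\tau,J)\mapsto(\tau+2J,J)$ on an annulus of unit height.

Moser's twist theorem [13] states that a map with the intersection property, sufficiently close to this twist in $C^k$ for a fixed large $k$, has an invariant curve that is a graph over $\tau$. We obtain such a curve at $P=P_0+O(\sigma)$. In the annulus $10/L\le P\le30/L$, the map $T_-T_+$ is an embedding that preserves each side of the curve.

Suppose that $N$ rose from $(2\pi^2-\delta)/L$ to $2\pi^2/L$ along a trajectory. By Lemma 3, its downward crossings would pass from one side of the curve to the other within this annulus, which is impossible. The same holds in reversed time. Thus every point of $\{N\le(2\pi^2-\delta)/L\}$ is channeled. This set is convex and contains the center, so it lies in $\mathcal I$.

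**Outer bound in Eq. (3).** We use two standard facts about continua, that is, compact connected sets [14].

- A continuum that meets both edges of a closed strip contains a subcontinuum inside the strip that meets both edges.
- A continuum that leaves a closed neighborhood of one of its points contains a subcontinuum in that neighborhood joining the point to the boundary.

Put $\varepsilon_\sigma=\sigma L^4$. A *rung at level $P$* is a continuum of channeled crossings $(\tau,\tilde P)$, with $\tau\in\mathbb R$, such that $|\tilde P-P|\le\varepsilon_\sigma$ and the projection onto $\tau$ has length $2$.

Rungs are produced by the shear. Suppose that on a continuum of channeled crossings, $\tau'$ stays in a bounded interval and $P'$ covers $[Q-\varepsilon_\sigma,Q+\varepsilon_\sigma]$, where $2/L\le Q\le 4L+5$. Across this interval $2\omega$ varies by at least $cL^2$. By Eq. (12), the image therefore contains a rung at level $Q$.

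**Lemma 4.** *There is no rung at a level between $P_1=(2\pi^2+\delta/2)/L$ and $4L+5$.*

*Proof.* Let $K$ be a large constant. We show that any rung leads to higher rungs, and finally to a trajectory that leaves the corridor.

*Levels $P_1\le P\le K$.* Proposition 1(b) with $\delta/4$, together with (c), gives $G(P)\ge\sigma^{1-c}\gg\varepsilon_\sigma$. A rung contains every phase modulo one, and $\partial_Pg$ is bounded. So $P'$ takes on it a value at most $P+C\varepsilon_\sigma$ and a value at least $P+G(P)-C\varepsilon_\sigma$. The image contains a rung at level $P+\frac12\min(G(P),1)$. After finitely many steps the level exceeds $K$.

*Levels $K\le P\le4L$.* For a suitable integer $n$, the sum $n+\tau$ covers $[-1/2,1/2]$ on the rung. Let $u^{\rm in}=\ln(2\tilde P^2)+\tilde P(n+\tau)$ be the value of the incoming line at site $n$. Choose a subcontinuum on which $e^{u^{\rm in}}$ runs over $[2P,2P+10]$.

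The kicks before site $n$ add up to $O(Pe^{-P})$. The kick at site $n$ reverses the motion and leaves a slope of size at least $P-1$. The later kicks therefore also add up to $O(Pe^{-P})$. By Lemma 1,

$$P'=e^{u^{\rm in}}-P+O(P^2e^{-P})+O(\sigma^{1/3}L^2),\qquad n+\tau'=O(1).$$

For large $K$, $P'$ covers $[P+1,P+9]$. The shear produces a rung at level $P+5$.

*Levels $4L\le P\le4L+5$.* With $n$ as before, the rung contains a point with $u^{\rm in}=-L/4$. All kicks up to and including site $n$ are negligible. At $X=n+1/2$ the trajectory has $u\ge7L/4-o(1)>\Lambda$, that is, $y<1$. This point is not channeled, a contradiction. ∎

Now suppose that the outer bound fails. Since $\mathcal I$ is connected, it contains a point $z$ with $N=(2\pi^2+\delta)/L$. By Lemma 3, the adjacent crossing has $P=(2\pi^2+\delta+o(1))/L$.

Near this crossing use the coordinates $\tau=-\phi-\omega(P)$ and $\tau^-=-\phi+\omega(P)$. Consider the box in which each differs from its value at the crossing by at most $2$. In this box $P$ varies by $O(\sigma)$. The flow maps the box homeomorphically onto a closed neighborhood of $z$ in $\Sigma$ that does not contain the center.

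Hence the box contains a continuum of channeled crossings that joins its middle to its boundary. Along this continuum either $\tau$ or $\tau^-$ changes by $2$. In the first case it contains a rung. In the second it contains a rung for the time-reversed motion, which after $x\mapsto-x$ is a system of the same type. Both cases contradict Lemma 4, and Eq. (3) follows.

**Measure of the island.** By Eq. (3), the map over one period is defined and continuous on $\mathcal I$. It sends $\mathcal I$ to a connected set of channeled points. This set meets $\mathcal I$, because the image of the center has $N\le(2\pi^2-\delta)/L$. The same holds for the inverse map, so $\mathcal I$ is invariant. Thus $N=O(1/L)$ at all times on its trajectories, and $v_x=1-O(\sigma^{3/2})$.

Let $1/L\le P\le1$. Outside layers of width $O(\sigma L)$ at the walls, the condition $N\le P$ selects directions within $(1+o(1))\sigma P/l$ of the axis. One cell contains a corridor piece of area $lw$. For one corridor and one direction of travel, therefore,

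$$\operatorname{Prob}(N\le P)=(1+o(1))\frac{w\sigma P}{\pi A}.\tag{13}$$

The tube swept out by $\mathcal I$ lies between the sets $\{N\le(2\pi^2\mp2\delta)/L\}$. Summing Eq. (13) over corridors and both directions, and letting $\delta\to0$, gives Eq. (4). This proves Theorem 1.

### B. Diffusion coefficient and displacement distribution

For $t\ge\sigma^{-2}$, Theorem 2 follows from Theorem 1.

For $C/\sigma\le t\le\sigma^{-2}$, put $n=\sigma t$ and $P_n=(2\pi^2-\delta)/\ln n$. Consider a trajectory in the band $(1-\delta)P_n\le N\le P_n$. By Lemma 3 and Proposition 1(a), each reflection changes $P$ by $O(n^{-1-c})$. Successive crossings are at least $1/\sigma$ apart in time when $C$ is large. During time $t$ the total change of $N$ in the band is therefore $O(n^{-c})+O(P_n^2)$, which is less than $\delta P_n$.

Every trajectory that starts with $N\le(1-\delta)P_n$ thus keeps $N\le P_n$ up to time $t$, and it travels a distance $t(1-o(1))$. Equation (13) gives Eq. (5) after renaming $\delta$. This proves Theorem 2.

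In particular, $D=\lim{\rm MSD}/(4t)$ is infinite for all small $\sigma>0$, and the MSD exponent is exactly $2$. A probability of at least $\rho_{\rm isl}$ remains forever at the ballistic fronts $|\mathbf r(t)-\mathbf r(0)|=t\,[1-O(\sigma^{3/2})]$. The Gaussian limit law of the hard-wall gas therefore fails at every small positive softness.

### C. Tongue structure

By the uniformity of our estimates, every compact interval of gaps $w>0$ has a softness $\sigma_0$ below which the square lattice has no window of normal diffusion. The windows found in Ref. [1] can approach $\sigma=0$ only as $w\to0$ or $w\to\infty$.

For small $w$ we can locate a stability edge. In the square lattice the midline is an exact orbit. Linearizing Eq. (6) about it gives the Hill equation

$$(v\,\delta y_x)_x=-\frac{V_{yy}}{v}\,\delta y,\qquad v=\sqrt{1-2V}.$$

Take $V_0=1$ and $w=\sigma(3L+\ln2\pi+b)$ with $b$ fixed. On the midline, $v\to1$ and $e^u=e^{u^*}\to2e^{-b/2}$ as $\sigma\to0$. The expansion in Lemma 1 shows that $l^2V_{yy}$ has bounded integral norm over a period and concentrates at integer $X$, with mass $4e^{-b/2}$. The trace of the monodromy matrix therefore tends to $2-4e^{-b/2}$.

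For small $\sigma$, the orbit is thus hyperbolic if $b<0$ and elliptic if $b>0$. The transition occurs at

$$w=\sigma\big[3\ln(1/\sigma)+\ln2\pi+o(1)\big].\tag{14}$$

At $\sigma=0.05$ the explicit terms give $w\approx0.54$, close to the onset $w\approx0.55$ of persistent islands reported in Ref. [1]. Equation (14) concerns linear stability only, and we have no error bound at that value of $\sigma$.

## V. Summary

We have shown that every open corridor of a sufficiently steep soft Lorentz gas carries a ballistic island. Its measure is asymptotic to an explicit multiple of $\sigma/\ln(1/\sigma)$. The constant comes from the complex singularities of the averaged reflection. An invariant curve gives the inner bound, and the growth of connected sets under repeated reflection gives the matching outer bound.

The upper bound concerns the principal island. We do not bound the total measure of satellite islands or of zigzag orbits, so Eq. (4) is only a lower bound on the full density of quasiballistic trajectories. Whether the two are asymptotically equal remains open, as does a proof of normal diffusion in any of the windows. The expansion parameter is $1/\ln(1/\sigma)$, so Eq. (4) should not be expected to be accurate at moderate softness.

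## Appendix: Lower bound on the change of slope

We prove two statements about $S_0$.

- **(I)** For every $P>0$, $g_0(\cdot,P)\not\equiv0$.
- **(II)** For every $\delta>0$, $\sup_{\tau\in\mathbb R}|g_0(\tau,P)|\ge e^{-(2\pi^2+\delta)/P}$ for all small $P$.

Write $\Delta^2U(X)=U(X+1)-2U(X)+U(X-1)$.

### 1. The incoming solution

We solve $\Delta^2U=-e^U$ with

$$U(X)=\ln(2P^2)+PX+\psi(\zeta),\qquad\zeta=-e^{PX},\qquad\psi=\sum_{k\ge1}\psi_k\zeta^k.$$

The coefficients are determined by

$$4\sinh^2(kP/2)\,\psi_k=[\zeta^k]\,2P^2\zeta e^{\psi}.$$

The function $U^0$ has the same form with $\varphi=-2\ln(1-\zeta)$ in place of $\psi$. Its coefficients satisfy $(kP)^2\varphi_k=F_k$, where $F=2P^2\zeta e^{\varphi}=\sum2P^2k\zeta^k$.

By induction, $0\le\psi_k\le\varphi_k$. Use the inequality $0\le x^{-2}-[4\sinh^2(x/2)]^{-1}\le1/12$ and the coefficientwise bound $e^\varphi-e^\psi\le(\varphi-\psi)e^\varphi$. They give

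$$\varphi_k-\psi_k\le\frac{F_k}{12}+\frac{[\zeta^k]\,F(\varphi-\psi)}{(kP)^2}.$$

Since $[\zeta^k]F^2=\frac23P^4(k^3-k)\le(kP)^2F_k/3$, a second induction yields $\varphi_k-\psi_k\le F_k/8$. Hence

$$|U(X)-U^0(X)|\le\frac{1}{4(\operatorname{Re}X)^2}\qquad(\operatorname{Re}X<0).\tag{A1}$$

The recurrence extends $U$ and $\psi$ to entire functions. The orbit with incoming data $(\tau,P)$ is $U(n+\tau)$. The orbit with outgoing data $(\tau',P)$ is $\tilde U(n+\tau')$, where $\tilde U(X)=U(-X)$. Set $p(X)=U(X)-U(X-1)$, and define $\tilde p$ from $\tilde U$ in the same way.

### 2. Proof of (I)

In the variables $(q,p)=(e^u,p)$, the recurrence is the automorphism $(q,p)\mapsto(qe^{p-q},p-q)$ of $\mathbb C^2$. The curve $(e^U,p)$ is an entire function of $\zeta$. It is an embedding near $\zeta=0$, and the automorphism acts on it by $\zeta\mapsto e^P\zeta$. It is therefore an injective immersion of $\mathbb C$. Its only point with $q=0$ is $(0,P)$. Likewise, $(e^{\tilde U},\tilde p)$ extends to an immersed copy of $\mathbb C$ through $(0,-P)$.

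If $g_0(\cdot,P)\equiv0$, the two curves share an arc, and hence a germ. Continuing this germ gives a connected Riemann surface that contains $\mathbb C$ as a proper open subset. By uniformization, this surface is the sphere. Its holomorphic map to $\mathbb C^2$ must then be constant, a contradiction.

### 3. Proof of (II)

Suppose that $\sup|g_0|\le e^{-(2\pi^2+\delta)/P}$ along a sequence $P\to0$. We derive incompatible upper and lower bounds on the coefficients of a formal series.

**Distance between the two curves.** Let $r=\pi/P-|\operatorname{Im}X|$, and let $r_*$ be a large constant. In the region $r\ge r_*$, $|\operatorname{Re}X|\le3r$, Eq. (9) gives

$$|e^{U^0}|\asymp r^{-2},\qquad\dot U^0=O(r^{-1}),\qquad\Delta^2U^0+e^{U^0}=O(r^{-4}).$$

At $\operatorname{Re}X\approx-3r$, Eq. (A1) and Cauchy's estimate show that $U-U^0$ is $O(r^{-2})$, with first difference $O(r^{-3})$. Gronwall's inequality over $O(r)$ steps then gives $U-U^0=O(r^{-2})$ throughout the region. The same holds for $\tilde U$.

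For $|\operatorname{Re}X|\le2r$, after increasing $r_*$, Cauchy's estimates give

$$p-\tilde p=O(r^{-3}),\qquad\dot{\tilde p}=-e^{U^0}[1+O(1/r)].$$

We can therefore define holomorphic functions $\theta=O(1/r)$ and $d=O(r^{-2})$ by

$$\tilde p(X+\theta(X))=p(X),\qquad d(X)=U(X)-\tilde U(X+\theta(X)).$$

With $\theta=\theta(X)$ and $\theta_1=\theta(X+1)$, the recurrence gives exactly

$$\tilde p(X+1+\theta_1)-\tilde p(X+1+\theta)=-e^{\tilde U(X+\theta)}\big(e^{d(X)}-1\big),$$

$$d(X+1)=d(X)+\tilde U(X+\theta)-\tilde U(X+\theta_1).$$

Consequently

$$\theta(X+1)-\theta(X)=O(|d(X)|),\qquad d(X+1)=d(X)\,[1+O(1/r)].\tag{A2}$$

So within $|\operatorname{Re}X|\le r$, integer translations change $|d|$ by at most a fixed factor $C_1$.

For real $|X|\le1/2$, the point $(U(X),p(X))$ lies on the outgoing curve of slope $P'=P+g_0(X,P)$, at the parameter $\tau'=X+O(P)$. By the proof of Lemma 2 and Cauchy's estimate, replacing $P'$ by $P$ moves this point by $O(|g_0|/P)$. It follows that

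$$d=O\big(P^{-2}e^{-(2\pi^2+\delta)/P}\big)$$

on that interval. By Eq. (A2), the same bound holds for real $|X|\le\pi/P$.

**Maximum principle.** Write $X=i\pi/P+s$, so that $r=-\operatorname{Im}s$, and put $\lambda=2\pi+\delta/(2\pi)$. Consider

$$H(s)=d\,e^{i\lambda s}s^{-M}$$

on the trapezoid $r_*\le r\le\pi/P$, $|\operatorname{Re}s|\le r$. It is bounded on both horizontal edges, uniformly along the sequence.

On a slanted edge, $|s|=\sqrt2\,r$. An integer translate of such a point has $|s|\le1.1\,r$. Choose the integer $M$ so that $C_1(1.1/\sqrt2)^M\le1/2$. Then $|H|$ on the slanted edges is at most half its maximum. The maximum is therefore attained on a horizontal edge, and

$$|d|\le Cr^Me^{-\lambda r},\qquad\lambda>2\pi.\tag{A3}$$

**The limit $P\to0$.** For $\operatorname{Re}s<0$, the function $v_P(s)=(U-U^0)(i\pi/P+s)$ is a real power series in $e^{Ps}$. Continue it from the lower to the upper half-plane by reflection. It is $O(|s|^{-2})$ for $\operatorname{Re}s\le|\operatorname{Im}s|\le\pi/P$ and $|s|$ large. Moreover, $U-\tilde U=v_P(s)-v_P(-s)$.

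By Montel's theorem, $v_P$ and $\theta$ converge along a subsequence. We call the limits $v$ and $\theta$. The function $v$ solves the semistandard equation in the form

$$\Delta^2(v-2\ln s)=2s^{-2}e^{v}.\tag{A4}$$

For $s=-ir$, Cauchy's formula on the half-strip $|\operatorname{Re}z|\le1/2$, $\operatorname{Im}z\le-r_*$ reads

$$\theta(s)=\oint\frac{\theta(z)\,dz}{1-e^{-2\pi i(z-s)}}.$$

There is no contribution from infinity, because $\theta\to0$ there. The top edge contributes $O(e^{-2\pi r})$. The two vertical edges combine into an integral of $\theta(z+1)-\theta(z)$. By Eqs. (A2) and (A3), it is bounded by

$$Ce^{-2\pi r}\int_{r_*}^\infty\varrho^Me^{-(\lambda-2\pi)\varrho}\,d\varrho.$$

Thus $\theta(-ir)=O(e^{-2\pi r})$. Since $U-\tilde U=O(|d|+|\theta|)$, we obtain

$$v(s)-v(-s)=O(e^{-2\pi|s|})\tag{A5}$$

on the imaginary axis.

**Upper bound on the coefficients.** Consider the even function equal to $v(s)$ for $\operatorname{Re}s<0$ and to $v(-s)$ for $\operatorname{Re}s>0$, outside a large disk. Cauchy's formula represents it by an integral over the circle and an integral of the jump (A5) along the imaginary axis. Expanding the kernel in powers of $1/s$ gives an asymptotic series

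$$v\sim\sum_{k\ge1}c_kz^{-2k},\qquad z=is,$$

valid in the sector $|\arg(-s)|\le\pi/4$. Its coefficients satisfy

$$|c_k|\le C^{2k}+C\int_0^\infty r^{2k-1}e^{-2\pi r}dr\le C'\,\frac{(2k-1)!}{(2\pi)^{2k}}.\tag{A6}$$

**Lower bound on the coefficients.** The series solves Eq. (A4) formally. In the variable $z$, this equation is

$$\partial_z^2v+2z^{-2}=\mathcal K(\partial_z)\big[2z^{-2}e^v\big],\qquad\mathcal K(x)=\frac{x^2}{4\sin^2(x/2)}=1+\sum_{k\ge1}\mathcal K_kx^{2k}.$$

The partial fraction expansion of $\sin^{-2}$ gives

$$\mathcal K_k=2(2k-1)\sum_{n\ge1}(2\pi n)^{-2k}>0.$$

Comparing coefficients of $z^{-2k-2}$, we find

$$[2k(2k+1)-2]\,c_k=2\mathcal K_k\,(2k+1)!+\Pi_k(c_1,\dots,c_{k-1}),$$

where the polynomial $\Pi_k$ has nonnegative coefficients. By induction every $c_k$ is positive, and

$$c_k\ge4(2k-1)\,\frac{(2k-1)!}{(2\pi)^{2k}}.$$

For large $k$ this contradicts Eq. (A6), which proves (II). ∎

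## References

[1] E. Toivonen, J. Kaipainen, M. Molkkari, J. Keski-Rahkonen, R. Klages, and E. Räsänen, *Anomalous diffusion in the square soft Lorentz gas*, arXiv:2409.14965.

[2] P. M. Bleher, J. Stat. Phys. **66**, 315 (1992); D. Szász and T. Varjú, J. Stat. Phys. **129**, 59 (2007).

[3] R. Klages *et al.*, Phys. Rev. Lett. **122**, 064102 (2019).

[4] *Diffusion in the inverted triangular soft Lorentz gas*, arXiv:2506.23792; A. Majaniemi, E. Toivonen, R. N. Valani, R. Klages, and E. Räsänen, arXiv:2609.02419.

[5] D. Turaev and V. Rom-Kedar, Nonlinearity **11**, 575 (1998).

[6] V. Rom-Kedar and D. Turaev, Physica D **130**, 187 (1999).

[7] J. Lindhard, Mat. Fys. Medd. Dan. Vid. Selsk. **34**, No. 14 (1965).

[8] B. V. Chirikov, Phys. Rep. **52**, 263 (1979).

[9] A. I. Neishtadt, J. Appl. Math. Mech. **45**, 58 (1981); E. Fontich and C. Simó, Ergodic Theory Dynam. Systems **10**, 295 (1990).

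[10] V. F. Lazutkin, J. Math. Sci. **128**, 2687 (2005); V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).

[11] Yu. B. Suris, Nonlinearity **7**, 1225 (1994); see also V. Hakim and K. Mallick, Nonlinearity **6**, 57 (1993).

[12] S. Ushiki, C. R. Acad. Sci. Paris **291**, 447 (1980).

[13] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[14] S. B. Nadler, *Continuum Theory* (Marcel Dekker, New York, 1992), Chap. V.
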